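\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-commutative Hodge structures and the Poisson formula]
{Non-commutative Hodge structures\\ and the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
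We give a short proof of the theorem of Hertling and Sabbah which produces
pure and polarized twistor structures from Stokes matrices with positive
semi-definite Hermitian part. The Poisson formula for a half-plane expresses
the Hermitian form of the twistor structure as a sum of non-negative terms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Polarized Hodge structures have an analogue for connections with an irregular
singularity. According to the field of coefficients, it is called a pure
polarized integrable twistor structure, a pure polarized TERP structure
\cite{Her03}, or a non-commutative Hodge structure \cite{KKP08}. One starts
from
\begin{itemize}
\item a holomorphic bundle $\cH$ on the $z$-line, with a connection whose only
pole is at $z=0$ and has order at most two,
\item a flat nondegenerate sesquilinear pairing between the fibres at $z$ and
at $-z$,
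\end{itemize}
and one glues the dual of $\cH$ to a conjugate copy of $\cH$. The result is a
bundle on $\PP^1$ whose global sections carry a Hermitian form $h$. Purity
means that this bundle is trivial, and polarization that $h$ is positive
definite.

For a connection of exponential type equipped with its Deligne-Malgrange
lattice, everything is determined by a finite set $C$ of exponential factors
and a block-triangular Stokes matrix $\Sigma$. Hertling and Sabbah
\cite[Th.~5.9]{HS11} proved that the twistor structure is pure and polarized
whenever $\Sigma+{}^t\ov\Sigma$ is positive semi-definite and a sign condition
holds on the intersections $K_c$ of its kernel with the blocks. This settled a
conjecture of Hertling and Sevenheck \cite[Conj.~10.2]{HSe07}. Their proof
realizes the connection as the Laplace transform of a flat unitary bundle,
follows the pairing through the Riemann-Hilbert correspondence and the Fourier
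transformation of distributions, and concludes with a theorem of Sabbah
\cite[Cor.~3.15]{Sab08} which rests on the theory of twistor
$\mathcal D$-modules.

The purpose of this note is to prove the same statement
(Theorem~\ref{th:main}) with one contour integral. To a global section $s$ we
attach a scalar holomorphic function $F$ on the upper half-plane, such that
$h(s,s)=2\pi F(i)$. The hypothesis on $\Sigma$ gives $\re F\geq0$ on the real
axis, and the choice of the lattice gives the growth needed for the Poisson
formula. It follows that $h$ is positive definite, and this forces the bundle
to be trivial since its degree is zero. Beyond the classical description of a
connection by its Stokes data, which is needed to state the theorem, we only
use linear algebra, the residue and Liouville theorems, and the splitting of
vector bundles on $\PP^1$.

The method has its origin in the analytic theory of the $tt^*$ equations.
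Dubrovin \cite{Dub93} turned these equations into a Riemann-Hilbert problem on
a line, in which the factors $e^{c/z+\ov cz}$ used below already appear.
Pairing a solution of such a problem with its Schwarz reflection and applying
Cauchy's theorem is the idea of Zhou's vanishing lemma (\cite{Zho89}, cf.\ also
\cite[Chap.~3]{FIKN06}). The works closest to ours are those of Guest, Its and
Lin \cite[\S5]{GIL15}, who apply this lemma to the $tt^*$-Toda equations, and
of Udagawa \cite{Uda26}, who applies it when $\Sigma+{}^t\Sigma$ is a Cartan
matrix of type $A$, $D$ or $E$. They deal with special families having blocks
of size one, trivial formal monodromy and a definite form. Two observations
make the idea work in general. Firstly, the positivity along the line holds for
every semi-definite form, by a summation by parts (Lemma~\ref{lem:min}).
Secondly, integrating against the Poisson kernel computes $h$ itself
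(Proposition~\ref{prop:formula}). Purity and polarization are then obtained
together, with no Fredholm theory and no deformation argument.

\section{Stokes data and twistor gluing}\label{sec:setting}

This section presents the objects of \cite{HS11} in coordinates, and reduces
purity to a positivity statement. Matrices act on column vectors, and we write
$M^*={}^t\ov M$. Directions at the origin are measured by $\arg z$.

\subsection{Stokes data}\label{subsec:data}
Let $C\subset\CC$ be a finite set and let $\theta_o$ be a generic direction,
meaning that the numbers $\re(ce^{-i\theta_o})$, $c\in C$, are pairwise
distinct. Multiplying both $z$ and $C$ by $e^{-i\theta_o}$ does not affect the
constructions below, so we take $\theta_o=0$. Stokes data of type
$(C,\theta_o)$ are given by finite dimensional complex vector spaces
$G_{c,1},G_{c,2}$ ($c\in C$) and two linear maps
\[
S,S':\bigoplus_{c\in C}G_{c,1}\longrightarrow\bigoplus_{c\in C}G_{c,2}
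\]
with invertible diagonal blocks, where $S$ (resp.\ $S'$) sends $G_{c,1}$ into
the sum of the $G_{c',2}$ with $\re c'\leq\re c$ (resp.\ $\re c'\geq\re c$).

We choose bases of all the $G_{c,\ell}$, so that both sums become $\CC^\mu$.
Each index $a\in\{1,\dots,\mu\}$ then belongs to the block of some $c_a\in C$,
and the matrix $\Sigma$ of $S$ satisfies
\begin{equation}\label{eq:triang}
\Sigma_{ab}\neq0\ \Longrightarrow\ \re c_a\leq\re c_b .
\end{equation}
We always assume that the matrix of $S'$ is $-\Sigma^*$, and we set
\[
Q=\Sigma+\Sigma^*.
\]
The bases define a pairing $\hh_{1\bar2}(u,\ov v)=v^*u$ between the two sums.
Set
\[
K_c=\{u\in G_{c,1}\mid Su=S'u\in G_{c,2}\},\qquad
\hh_{K_c}(u,\ov{u'})=\hh_{1\bar2}(u,\ov{Su'})\quad(u,u'\in K_c).
\]
Since $S$ and $S'$ are triangular in opposite ways, $K_c=G_{c,1}\cap\ker Q$.
The hypotheses of the main theorem are the following:
\begin{align}
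&Q\text{ is positive semi-definite,}\tag{$*$}\label{eq:H1}\\
&\text{for each $c\in C$ with $K_c\neq0$, the form $2\pi i\,\hh_{K_c}$ is
positive definite.}\tag{$**$}\label{eq:H2}
\end{align}
For $u\in K_c$ the number $u^*\Sigma u$ is purely imaginary, so
$2\pi i\,\hh_{K_c}(u,\ov u)=2\pi\im(u^*\Sigma u)$.

\subsection{The connection and its Deligne-Malgrange lattice}\label{subsec:DM}
Let $\Pi_1$ (resp.\ $\Pi_2$) be the closed upper (resp.\ lower) half-plane with
the origin removed. The Riemann-Hilbert correspondence attaches to the Stokes
data a meromorphic bundle with connection $(\cH(*0),\nabla)$ on $\CC$, with a
pole at $0$ only. Its space of flat sections on $\Pi_\ell$ is
$\bigoplus_cG_{c,\ell}$, and the two spaces are identified by $S$ along
$\RR_{>0}$ and by $S'$ along $\RR_{<0}$. A holomorphic section $s$ on $\CC^*$
is therefore a pair $(u,v)$ of $\CC^\mu$-valued functions, holomorphic on
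$\Pi_1$ and $\Pi_2$ respectively (boundary included), such that
\begin{equation}\label{eq:jump}
v(x)=\Sigma u(x)\quad(x>0),\qquad v(x)=-\Sigma^*u(x)\quad(x<0).
\end{equation}
We call $u,v$ the \emph{coordinates} of $s$. The same applies on a punctured
disc.

The structure at the origin is given by the Hukuhara-Turrittin theorem, in the
form which underlies the definition of Stokes data (cf.\ \cite{BJL79,Mal83}).
Let $\cE^{-c/z}=(\cO,d-c\,d(1/z))$, whose flat sections are the multiples of
$e^{c/z}$. There are regular singular connections $R_c$ and a formal
isomorphism of connections
\[
\widehat\phi:\cH(*0)\longrightarrow
\cH^\el(*0):=\bigoplus_{c\in C}\cE^{-c/z}\otimes R_c
\]
with the following properties.
\begin{itemize}
\item The Stokes data of $\cH^\el(*0)$ are the block-diagonal parts of $S,S'$.
\item For $\ell=1,2$, on a sector containing the germ of $\Pi_\ell$ at $0$,
$\widehat\phi$ is the asymptotic expansion of the flat holomorphic isomorphism
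$\phi_\ell$ which induces the identity on $\bigoplus_cG_{c,\ell}$.
\end{itemize}
Let $V^{>0}R_c$ be the logarithmic lattice of $R_c$ whose residue has
eigenvalues with real part in $(0,1]$. The \emph{Deligne-Malgrange lattice}
$\cH\subset\cH(*0)$ is the holomorphic bundle which corresponds under
$\widehat\phi$ to $\cH^\el=\bigoplus_c\cE^{-c/z}\otimes V^{>0}R_c$.

\subsection{Twistor gluing and a criterion for purity}\label{subsec:tw}
The form $\hh_{1\bar2}$ pairs flat sections at $z\in\Pi_1$ with flat sections
at $-z$. It extends to a flat nondegenerate pairing $\hh_\rB$ on $\CC^*$, which
is skew-Hermitian with respect to $z\mapsto-z$. The point
$\sigma z:=-1/\ov z$ lies on the ray through $-z$. Hence two sections
$s=(u,v)$ and $t=(u',v')$ give a holomorphic function
\begin{equation}\label{eq:k}
k(s,t)(z):=-2\pi i\,\hh_\rB\big(s(z),\ov{t(\sigma z)}\big)=
\begin{cases}
-2\pi i\,v'(\sigma z)^*u(z)&\text{if }z\in\Pi_1,\\
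\phantom{-}2\pi i\,u'(\sigma z)^*v(z)&\text{if }z\in\Pi_2.
\end{cases}
\end{equation}
The two expressions agree on $\RR^*$ by \eqref{eq:jump}, and they show that
\begin{equation}\label{eq:sym}
k(t,s)(\sigma z)=\ov{k(s,t)(z)}.
\end{equation}

The twistor structure attached to $(\cH,\nabla,-2\pi i\,\hh_\rB)$ is the bundle
$\widetilde\cH$ on $\PP^1$ obtained by gluing $\cH^\vee$ (on $\CC$) with
$\sigma^*\ov\cH$ (on $\PP^1\smallsetminus\{0\}$) by means of
$\sigma^*\ov t\mapsto k(\,\cdot\,,t)$. Its global sections are thus the
$\sigma^*\ov t$ with $t$ in the space
\[
E=\{t\in\Gamma(\CC,\cH)\mid k(s,t)\text{ is holomorphic at $0$ for every germ }
s\in\cH_0\}.
\]
For $s,t\in E$, the function $k(s,t)$ is holomorphic at $0$, and also at
$\infty$ by \eqref{eq:sym}. It is therefore a constant $h(s,t)$, and $h$ is a
Hermitian form on $E$. The twistor structure is \emph{pure of weight $0$} if
$\widetilde\cH$ is trivial, and it is moreover \emph{polarized} if $h$ is
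positive definite.

\begin{lemma}\label{lem:criterion}
If $h(s,s)>0$ for every nonzero $s\in E$, then the twistor structure is pure of
weight $0$ and polarized.
\end{lemma}

\begin{proof}
Let $g$ be the determinant of the matrix of $k$ in a basis of $\cH$ on $\CC$.
Up to sign, $\deg\widetilde\cH$ is the winding number $d$ of $g$ along the unit
circle. On this circle, \eqref{eq:sym} gives $g(-z)=\ov{g(z)}$, so $d=-d$ and
$\deg\widetilde\cH=0$. If $\widetilde\cH$ were not trivial, the
Birkhoff-Grothendieck theorem would provide a summand $\cO(m)$ with $m>0$,
hence a nonzero global section $\sigma^*\ov s$ vanishing at $i$. We would get
$h(s,s)=k(s,s)(i)=0$, contrary to the assumption.
\end{proof}

\section{Positivity properties of the Stokes matrix}\label{sec:linear}

From now on we assume \eqref{eq:H1} and \eqref{eq:H2}. This section contains
the two facts from linear algebra that we need. Both use that a vector $u$ with
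$u^*Qu=0$ belongs to $\ker Q$, because $Q$ is semi-definite.

\subsection{Normal form of the diagonal blocks}

\begin{lemma}\label{lem:normal}
Without changing the pairing $\hh_{1\bar2}$, one can choose the bases so that
each diagonal block of $\Sigma$ is a diagonal matrix and
\[
\Sigma_{aa}=-ie^{i\pi\alpha_a},\qquad\alpha_a\in(0,1].
\]
If $\alpha_a=1$, we then have $\Sigma_{ab}=\Sigma_{ba}=0$ for all $b\neq a$.
\end{lemma}

\begin{proof}
For $P$ invertible and block-diagonal, the substitution $u\mapsto Pu$,
$v\mapsto(P^*)^{-1}v$ preserves $v^*u$ and replaces $\Sigma,-\Sigma^*$ with
$P^*\Sigma P,-P^*\Sigma^*P$. We may thus treat the diagonal block of index $c$
as a sesquilinear form on $G_{c,1}$. Write it as $A+iB$ with $A,B$ Hermitian.
By \eqref{eq:H1}, $A$ is positive semi-definite with kernel $K_c$, and by
\eqref{eq:H2}, $B$ is positive definite on $K_c$. If $K'$ is the
$B$-orthogonal of $K_c$, the decomposition $G_{c,1}=K_c\oplus K'$ is orthogonal
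for both forms. On each summand one of the two forms is positive definite, so
they can be diagonalized simultaneously. The diagonal entries of $A+iB$ then
lie in $i\RR_{>0}$ or have a positive real part, and we rescale the basis
vectors to give them modulus one.

We now have $Q_{aa}=2\sin\pi\alpha_a$. If $\alpha_a=1$, this is zero, so
$Q_{ab}=\Sigma_{ab}+\ov{\Sigma_{ba}}=0$ for all $b$. For $b\neq a$, at most one
of the two terms is nonzero, so both vanish.
\end{proof}

We keep such bases in the rest of the note.

\subsection{Weighted forms}
Given positive numbers $w=(w_c)_{c\in C}$, we write $w_a=w_{c_a}$ and
\[
Q_w(u)=\sum_{a,b}\min(w_a,w_b)\,\ov{u_a}\,Q_{ab}\,u_b .
\]
The first assertion below is also an instance of Schur's product theorem.

\begin{lemma}\label{lem:min}
Assume that the $w_c$ are pairwise distinct. Then $Q_w(u)\geq0$ for all
$u\in\CC^\mu$, and $Q_w(u)=0$ implies $u_a=0$ for every $a$ such that
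$\alpha_a<1$.
\end{lemma}

\begin{proof}
Let $\omega_1<\dots<\omega_n$ be the numbers $w_c$, and set $\omega_0=0$. Let
$u^{(j)}$ be the vector with entries $u_a$ if $w_a\geq\omega_j$ and $0$
otherwise, and set $u^{(n+1)}=0$. Then
\[
Q_w(u)=\sum_{j=1}^n(\omega_j-\omega_{j-1})\,(u^{(j)})^*Q\,u^{(j)}\geq0 .
\]
In case of equality, all the $u^{(j)}$ are in $\ker Q$. So are the differences
$u^{(j)}-u^{(j+1)}$, which are the components of $u$ in the spaces $G_{c,1}$.
The diagonal blocks of $Q$ being diagonal, this gives
$\sin(\pi\alpha_a)\,u_a=0$ for all $a$.
\end{proof}

\section{The Hermitian form on global sections}\label{sec:form}

We now compute $h(s,s)$ for $s\in E$. Taking $\arg z\in[0,\pi]$ on $\Pi_1$ and
$\arg z\in[-\pi,0]$ on $\Pi_2$, we set
\[
D_a(z)=z^{\alpha_a}e^{-c_a/z-\ov{c_a}z},\qquad
w_c(z)=e^{2\re(c)(z+1/z)},\qquad w_a=w_{c_a}.
\]
These functions satisfy
\begin{equation}\label{eq:D}
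|D_a(\sigma z)|=|D_a(z)|^{-1},\qquad
w_a(z)\,D_a(z)\,\ov{D_a(\ov z)}=z^{2\alpha_a}\quad(z\in\Pi_1).
\end{equation}
For $x\in\RR^*$, the numbers $w_c(x)$ are positive and pairwise distinct. They
increase with $\re c$ if $x>0$, and they decrease if $x<0$.

\subsection{Growth of global sections}

\begin{lemma}\label{lem:growth}
If $s=(u,v)\in E$, then $u_a/D_a$ is bounded on $\Pi_1$ and $v_a/D_a$ is
bounded on $\Pi_2$, for every $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, $\cH^\el(*0)$ is a direct sum of rank-one
connections, with Stokes data $(\Sigma_{aa},-\ov{\Sigma_{aa}})$. Since
$\Sigma_{aa}e^{-i\pi\alpha_a}=-i=-\ov{\Sigma_{aa}}e^{i\pi\alpha_a}$, the pair
$(D_a,\Sigma_{aa}D_a)$ satisfies the relations \eqref{eq:jump} for the $a$-th
summand, and defines a section $\varepsilon_a$ of it. Up to the unit
$e^{-\ov{c_a}z}$, this section is the generator of $\cE^{-c_a/z}$ tensored with
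$z^{\alpha_a}$ times a flat section of $R_{c_a}$. As $\alpha_a\in(0,1]$, the
$\varepsilon_a$ form a basis of $\cH^\el$.

Let $(\eta_b)$ be a basis of $\cH$ near $0$, and let $Y_\ell(z)$ be the matrix
of $\phi_\ell$ in the bases $(\eta_b)$ and $(\varepsilon_a)$. By definition of
$\cH$, the matrix of $\widehat\phi$ lies in $\mathrm{GL}_\mu(\CC[[z]])$, so
$Y_\ell$ and $Y_\ell^{-1}$ are bounded near $0$ in $\Pi_\ell$. With
$D=\diag(D_a)$ and $\Lambda=\diag(\Sigma_{aa})$, the coordinates of the
$\eta_b$ are the columns of $DY_1$ and of $\Lambda DY_2$.

Since $s$ is a holomorphic combination of the $\eta_b$, the assertion holds
near~$0$. Since the functions $k(\eta_b,s)$ are holomorphic at $0$, formula
\eqref{eq:k} shows that the row vectors
\[
v(\sigma z)^*D(z)Y_1(z)\quad(z\in\Pi_1),\qquad
u(\sigma z)^*\Lambda D(z)Y_2(z)\quad(z\in\Pi_2)
\]
are bounded as $z\to0$. Multiplying them on the right by $Y_\ell^{-1}$ and
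using the first identity in \eqref{eq:D}, we get the assertion near $\infty$.
\end{proof}

\subsection{An integral formula}

\begin{proposition}\label{prop:formula}
Let $s=(u,v)\in E$. For each $a$ with $\alpha_a=1$ there is a constant
$\gamma_a$ such that $u_a=\gamma_aD_a$, and
\begin{equation}\label{eq:formula}
h(s,s)=2\pi\sum_{\alpha_a=1}|\gamma_a|^2
+\int_\RR Q_{w(x)}\big(u(x)\big)\,\frac{dx}{|x|\,(1+x^2)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the holomorphic functions on $\Pi_1$
\[
F_a(z)=z^{-1}\,w_a(z)\,u_a(z)\,\ov{v_a(\ov z)},\qquad F=\sum_aF_a .
\]
At $z=i$ we have $\sigma z=\ov z$ and $w_a(z)=1$, so \eqref{eq:k} gives
\[
h(s,s)=k(s,s)(i)=2\pi F(i).
\]
By Lemma~\ref{lem:growth} and \eqref{eq:D}, $F_a(z)=O(|z|^{2\alpha_a-1})$ on
the whole of $\Pi_1$.

If $\alpha_a<1$, we integrate $F_a(z)/(1+z^2)$ along the boundary of
$\Pi_1\cap\{r\leq|z|\leq R\}$. The two half-circles contribute
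$O(r^{2\alpha_a})$ and $O(R^{2\alpha_a-2})$. Letting $r\to0$ and $R\to\infty$,
we obtain the Poisson formula
\[
\pi F_a(i)=\int_\RR F_a(x)\,\frac{dx}{1+x^2}.
\]

If $\alpha_a=1$, then $D_a$ is single-valued, and \eqref{eq:jump} together with
Lemma~\ref{lem:normal} gives $v_a=iu_a$ on all of $\RR^*$. The functions
$u_a/D_a$ and $v_a/(iD_a)$ thus glue to a bounded holomorphic function on
$\CC^*$, which is a constant $\gamma_a$. By \eqref{eq:D} we get
$F_a(z)=-i|\gamma_a|^2z$, so $F_a(i)=|\gamma_a|^2$ and $\re F_a=0$ on $\RR^*$.

Summing over $a$ and taking real parts, we find
\[
h(s,s)=2\pi\sum_{\alpha_a=1}|\gamma_a|^2+\int_\RR2\re F(x)\,\frac{dx}{1+x^2}.
\]
It remains to compute $\re F(x)$ for $x\in\RR^*$. Set $M=\Sigma$ if $x>0$ and
$M=\Sigma^*$ if $x<0$. Then \eqref{eq:jump} reads $v(x)/x=Mu(x)/|x|$, whence
\[
|x|\,\ov{F(x)}=\sum_{a,b}w_a(x)\,\ov{u_a(x)}\,M_{ab}\,u_b(x).
\]
For both signs of $x$, \eqref{eq:triang} shows that $M_{ab}\neq0$ implies
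$w_a(x)\leq w_b(x)$. We may therefore replace $w_a$ with $\min(w_a,w_b)$ in
this sum. Adding the complex conjugate and using $M+M^*=Q$, we obtain
$2|x|\re F(x)=Q_{w(x)}(u(x))$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Hertling and Sabbah]\label{th:main}
Consider Stokes data of type $(C,\theta_o)$, with bases in which $S$ and $S'$
have matrices $\Sigma$ and $-{}^t\ov\Sigma$. Suppose that
$\Sigma+{}^t\ov\Sigma$ is positive semi-definite and that $2\pi i\,\hh_{K_c}$
is positive definite on each nonzero $K_c$. If $\cH$ denotes the associated
Deligne-Malgrange lattice, then $(\cH,\nabla,-2\pi i\,\hh_\rB)$ defines a
twistor structure which is pure of weight $0$ and polarized.
\end{theorem}

\begin{proof}
Let $s=(u,v)\in E$. By Lemma~\ref{lem:min}, the integrand in
\eqref{eq:formula} is non-negative, so $h(s,s)\geq0$. Assume that $h(s,s)=0$.
Then all the $\gamma_a$ vanish, so $u_a=0$ if $\alpha_a=1$. The integrand,
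being continuous on $\RR^*$, vanishes there too, so Lemma~\ref{lem:min} gives
$u_a=0$ on $\RR^*$ if $\alpha_a<1$. Hence the holomorphic section $s$ vanishes
on $\RR^*$, and $s=0$. Lemma~\ref{lem:criterion} now applies.
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item
The signs can be checked in rank one. If $\Sigma=-ie^{i\pi\alpha}$, the space
$E$ is spanned by $s=(D,\Sigma D)$, and \eqref{eq:k} at $z=i$ gives
$h(s,s)=2\pi$. For $\alpha<1$, formula \eqref{eq:formula} becomes Euler's
identity $\int_0^\infty x^{2\alpha-1}(1+x^2)^{-1}dx=\pi/(2\sin\pi\alpha)$. For
$\alpha=1$, only its first term is present. This last case corresponds to the
summands $K_c$, which are split off and treated separately in \cite{HS11}.
\item
The bases of Lemma~\ref{lem:normal} are complex in general. This is harmless
for Stokes data defined over $\RR$ or $\mathbb Q$, because $\widetilde\cH$ and
$h$ only depend on the complexified data. The consequences drawn in
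\cite{HS11} for TERP structures and for non-commutative Hodge structures are
therefore recovered as well.
\end{enumerate}
\end{remarks}

\end{document}
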